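\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}

\title{A union-bound proof of Alon's theorem\\ on dense erasure list-decodable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(d)$ be the least $L$ for which there are subsets of the hypercube of positive density with at most $L$ points in every $d$-dimensional subcube. Alon proved that $L(5)=8$, $L(6)\le16$, $L(7)\le28$ and $L(d)\le(c+o(1))\binom d{\lfloor d/2\rfloor}$, where $c=\prod_{i\ge1}(1-2^{-i})$. The known routes to the last bound solve an optimisation problem over all probability distributions on $\F_2^t$. We replace this by a single union bound and obtain a short, self-contained proof of the whole theorem. A separate supplement improves $c$ to $c/2$.
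\end{abstract}

\section{Introduction}

Identify the cube $Q_n=\F_2^n$ with the family of subsets of $[n]$. A \emph{$d$-subcube} is a family $\{F\cup X:X\subseteq I\}$, where $F,I\subseteq[n]$ are disjoint and $|I|=d$. Let $L(d)$ be the least $L$ such that, for some $\varepsilon>0$ and every $n$, there is a set $\C\subseteq Q_n$ of size at least $\varepsilon2^n$ with at most $L$ points in each $d$-subcube. Equivalently, $\C$ is a code that can be decoded from $d$ erasures with list size $L$. Put
\[
c=\prod_{i\ge1}(1-2^{-i})=0.2887\ldots
\]

\begin{theorem}[Alon {\cite[Theorem 1.3]{Alon}}]\label{main}
We have $L(5)=8$, $L(6)\le16$, $L(7)\le28$ and, as $d\to\infty$,
\[
L(d)\le(c+o(1))\binom d{\lfloor d/2\rfloor}.
\]
\end{theorem}

Alon writes the constant as the limit of $P(t)=\prod_{j=1}^{t-1}\frac{2^t-2^j}{2^t-1}$. This limit is $c$, because $P(t)=(1-2^{-t})^{1-t}\prod_{i=1}^{t-1}(1-2^{-i})$.

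\paragraph{Previous work.}
Johnson and Talbot \cite{JT} asked whether $L(d)=\binom d{\lfloor d/2\rfloor}$. Ellis, Ivan and Leader \cite{EIL} showed that this fails for all $d\ge4$, using a code whose words are bases of binary vector spaces. The upper bounds in Theorem~\ref{main}, which to my knowledge are the best known, come from Alon's analysis of that code.

The main difficulty is to bound the number of bases in an arbitrary list of binary vectors. Alon proves that $t$ independent samples from any distribution on $\F_2^t$ form a basis with probability at most $P(t)$. He does so by induction on $t$, using a recursion for $P(t)$ and the maximisation of the non-concave function $\sum_vp_v(1-p_v)^{t-1}$. He then passes to sampling without replacement, and reaches the required range of parameters by monotonicity and duality. Two further proofs of the bound $P(t)$, both in greater generality, have since appeared. Ellis, Ivan and Leader \cite{EIL2} use the same maximisation in an induction over fractional families. Van der Pol, Walsh and Wigal \cite[Theorem 4.4]{PWW} use a double induction and the Lagrange conditions at an optimal distribution.

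For $L(5)\ge8$, Alon finds many triangles in a link of one layer of the cube and applies Erd\H os's theorem on partite hypergraphs. Zhu \cite{Zhu} has since given a general framework for such unavoidable patterns, based on series-parallel graphs.

\paragraph{What is new.}
We show that the optimisation problem can be skipped. There are so few subspaces of codimension $i$ that a long random sample is unlikely to fit inside any one that holds noticeably less than a $2^{-i}$ fraction of the list. This union bound gives the factor $1-2^{-i}$ of $c$ directly (Lemma~\ref{bases}(b)). It needs no extremal distribution, induction on the dimension, calculus or duality. It does not recover the exact maximum $P(t)$, which Theorem~\ref{main} does not require. Union bounds of this kind are familiar from learning theory \cite{BEHW} and from the study of random matrices (see, for example, \cite{Maples}); the new point is that one suffices here.

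The other steps are streamlined forms of known arguments. The code is that of \cite{EIL}, in the random form used in \cite{Alon}. The small cases use the observation of \cite{EIL} that a two-dimensional quotient has only three nonzero vectors. The lower bound finds Alon's eight-point pattern by the standard Cauchy--Schwarz doubling argument, applied directly in the cube, so neither layers nor Erd\H os's theorem are needed.

Sections~\ref{sec:bases} and~\ref{sec:proof} are the complete proof of Theorem~\ref{main} and rely on none of the cited results. Section~\ref{sec:half}, which is not needed for that proof, shows that the constant $c$ is not optimal. This also appears to be new.

\begin{theorem}\label{half}
As $d\to\infty$, $L(d)\le(c/2+o(1))\binom d{\lfloor d/2\rfloor}$.
\end{theorem}

\section{Counting bases}\label{sec:bases}

A list may contain zero vectors and repeated vectors. Its entries are counted with multiplicity.

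\begin{lemma}\label{bases}
From a list of $d$ vectors in $\F_2^k$, where $k\le d$, draw $k$ entries at random, one at a time and without replacement. Let $p$ be the probability that they form a basis.
\begin{enumerate}
\item[(a)] If $k\ge2$ and $N=d-k+2$, then $p\le\lfloor N^2/3\rfloor\big/\binom N2$.
\item[(b)] If $d/4\le k\le3d/4$, then $p\le c+o(1)$ as $d\to\infty$, uniformly in $k$ and in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m\le k$ and condition on the first $k-m$ draws. If they are linearly dependent, we cannot get a basis. Otherwise, factor out their span. It therefore suffices to bound the probability that $m$ draws from an arbitrary list of $N=d-k+m$ vectors in $\F_2^m$ form a basis.

\smallskip
(a) Take $m=2$. If the three nonzero vectors of $\F_2^2$ occur $x,y,z$ times, then the number of bases is $xy+yz+zx\le(x+y+z)^2/3\le N^2/3$.

\smallskip
(b) Take $m=\lfloor\sqrt d\rfloor$, so that $m\to\infty$ and $m/N\le4/\sqrt d$. Let $p_i$ be the probability that the first $m-i$ of the $m$ draws are linearly independent. We must bound $p_0$.

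Fix $i\ge1$ and $0<\alpha<2^{-i}$. Call a subspace of codimension $i$ \emph{light} if it contains at most $\alpha N$ entries of the list. A given light subspace contains the first $m-i$ draws with probability at most $\alpha^{m-i}$. There are at most $2^{im}$ subspaces of codimension $i$, since each is defined by $i$ linear equations. So the first $m-i$ draws span a light subspace with probability at most
\[
2^{im}\alpha^{m-i}=\alpha^{-i}(2^i\alpha)^m=o(1).
\]
If these draws are linearly independent and their span is not light, then it contains at least $\alpha N-m$ undrawn entries. The next draw then falls into it with probability at least $\alpha-m/N$. Hence $p_{i-1}\le(1-\alpha)p_i+o(1)$, with an error term depending only on $i$, $\alpha$ and $d$. Since $\alpha$ may be arbitrarily close to $2^{-i}$,
\[
p_{i-1}\le(1-2^{-i})\,p_i+o(1).
\]
As $p_t\le1$, this gives $p_0\le\prod_{i=1}^t(1-2^{-i})+o(1)$ for every fixed $t$, and so $p_0\le c+o(1)$.
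\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\paragraph{The code.}
Let $A$ be a uniformly random $n\times n$ matrix over $\F_2$. For $S\subseteq[n]$, let $A_S$ be the square submatrix formed by the first $|S|$ rows and the columns in $S$. It is invertible with probability $\prod_{i=1}^{|S|}(1-2^{-i})>c$. So we can fix $A$ such that $A_S$ is invertible for at least $c2^n$ sets $S$. Split these sets according to $|S|$ modulo $d+1$, and let $\C$ be the largest class. Then $|\C|\ge c2^n/(d+1)$.

Consider a $d$-subcube $\{F\cup X:X\subseteq I\}$ that meets $\C$. Its members have $d+1$ consecutive sizes, so those in $\C$ all have the same size $r=|F|+k$. Keep only the first $r$ rows of $A$. The columns in $F$ are linearly independent, so the quotient of $\F_2^r$ by their span has dimension $k$. For a $k$-set $X\subseteq I$, we have $F\cup X\in\C$ exactly when the columns in $X$ form a basis of this quotient. Thus the subcube contains $p\binom dk$ points of $\C$, where $p$ is the probability in Lemma~\ref{bases} for some list of $d$ vectors in $\F_2^k$.

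\paragraph{The upper bounds.}
If $d/4\le k\le3d/4$, then $p\le c+o(1)$ by Lemma~\ref{bases}(b). For all other $k$ we have $\binom dk=o\bigl(\binom d{\lfloor d/2\rfloor}\bigr)$. This proves the asymptotic bound.

For $d=5,6,7$, the number $\binom dk$ exceeds $8,16,28$, respectively, only in the following five cases. Lemma~\ref{bases}(a) settles each of them.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
(d,k)&(5,2)&(5,3)&(6,3)&(7,3)&(7,4)\\\hline
\binom dk&10&10&20&35&35\\
\text{bound on }p&4/5&5/6&4/5&4/5&4/5\\
\text{bound on the integer }p\binom dk&8&8&16&28&28
\end{array}
\]

\paragraph{The lower bound $L(5)\ge8$.}
Let $f$ be the indicator function of any subset of $\F_2^n$ of density at least $\varepsilon$. Choose a point $x\in\F_2^n$ and standard basis vectors $a,a',b,b',e$, all uniformly and independently. Suppressing the dependence on $x$ and $e$, put
\[
g(a,b)=f(x+a+b)\,f(x+a+e)\,f(x+b+e).
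\]
The point $y=x+a+b+e$ is uniform and independent of $(a,b,e)$, and the three arguments of $f$ are $y+e$, $y+b$, $y+a$. So $\E\,g(a,b)=\E_y\bigl(\E_af(y+a)\bigr)^3\ge\varepsilon^3$ by convexity. Two applications of Cauchy--Schwarz give
\[
\E\,g(a,b)g(a',b)g(a,b')g(a',b')\ge\bigl(\E\,g(a,b)g(a',b)\bigr)^2\ge\bigl(\E\,g(a,b)\bigr)^4\ge\varepsilon^{12}.
\]
Two of $a,a',b,b',e$ coincide with probability at most $10/n$. Hence, if $n>10\varepsilon^{-12}$, there is an outcome in which they are distinct and the product on the left equals $1$. The set then contains the eight points obtained by adding to $x$ one of
\[
a+b,\quad a'+b,\quad a+b',\quad a'+b',\quad a+e,\quad a'+e,\quad b+e,\quad b'+e.
\]
These points are distinct and lie in one $5$-subcube. This completes the proof of Theorem~\ref{main}.\qed

\section{Supplement: halving the constant}\label{sec:half}

To prove Theorem~\ref{half} we split the code according to the value of a determinant. (Feng \cite{Feng} uses determinant values for a different purpose, to construct denser daisy-free hypergraphs.) We use Hilbert's classical inequality \cite{Schur}: for real vectors $s,t\in\mathbb R^d$,
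\[
\Bigl|\sum_{x\ne y}\frac{s_xt_y}{y-x}\Bigr|\le\pi\|s\|_2\|t\|_2 .
\]

\begin{proof}[Proof of Theorem~\ref{half}]
Take $A$ and $\C$ from Section~\ref{sec:proof}, and regard $A$ as an integer matrix with entries $0$ and $1$. The columns of $A_S$ are taken in increasing order. Let $\chi(z)=\pm1$ for $z\equiv\pm1\pmod4$, and $\chi(z)=0$ for even $z$. Split $\C$ into two parts according to the sign $\chi(\det A_S)$, and keep the larger part. It has density at least $c/(2d+2)$.

Fix a subcube meeting $\C$, with $F,I,k,r$ as before, and keep only the first $r$ rows of $A$. We may again assume $d/4\le k\le3d/4$. For a uniformly random $k$-set $X\subseteq I$, put $\sigma(X)=\chi(\det A_{F\cup X})$. We know that $\Pr(\sigma\ne0)\le c+o(1)$, so it suffices to prove $\E\sigma=o(1)$. Number the elements of $I$ from $1$ to $d$ in increasing order, take differences $y-x$ in this numbering, and put
\[
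w(X)=\sum_{x,y\in X,\ x<y}\frac1{y-x}.
\]
We show that $\E(\sigma w)$ is small and that $w$ is nearly constant.

First we claim that, for every $(k-2)$-set $T\subseteq I$,
\begin{equation}\label{link}
\sum_{x,y\in I\setminus T,\ x<y}\frac{\sigma(T\cup\{x,y\})}{y-x}=O(d).
\end{equation}
If the columns in $F\cup T$ are dependent modulo $2$, every term is zero. Otherwise, append two vectors to them to get a matrix of odd determinant, and hence a basis of $(\Z/4\Z)^r$. For $x\in I\setminus T$, let $u_x\in(\Z/4\Z)^2$ consist of the last two coordinates of column $x$ in this basis, multiplied by $-1$ for each element of $F\cup T$ that comes after $x$ in $[n]$. Moving columns $x<y$ to the last two places shows that
\[
\sigma(T\cup\{x,y\})=\pm\chi(\det(u_x,u_y)),
\]
with a sign independent of $x$ and $y$. Both $\chi(\det(u_x,u_y))$ and $y-x$ are antisymmetric in $x,y$, so the sum in \eqref{link} equals
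\[
\pm\frac12\sum_{u,v\in(\Z/4\Z)^2}\chi(\det(u,v))\sum_{\substack{x\ne y\\u_x=u,\ u_y=v}}\frac1{y-x}.
\]
By Hilbert's inequality, each of the $256$ inner sums has absolute value at most $\pi d$. This proves \eqref{link}. Summing over $T$ and using $\binom d{k-2}\le9\binom dk$ gives $\E(\sigma w)=O(d)$.

Next,
\[
\E w=\frac{k(k-1)}{d(d-1)}\sum_{h=1}^{d-1}\frac{d-h}h=\Theta(d\log d).
\]
For two disjoint pairs, the events that they lie in $X$ are negatively correlated. Only equal or intersecting pairs can therefore contribute positively to the variance of $w$, and
\[
\operatorname{Var}w\le\sum_{x}\Bigl(\sum_{y\ne x}\frac1{|y-x|}\Bigr)^2=O(d\log^2d).
\]
Since $|\sigma|\le1$, we get $|\E\sigma|\cdot\E w\le|\E(\sigma w)|+\sqrt{\operatorname{Var}w}=O(d)$. Hence $\E\sigma=O(1/\log d)$, as required.
\end{proof}

\end{document}
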